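\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[square]{natbib}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}

\newcommand{\MMS}{\mathrm{mms}}
\newcommand{\calU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Fair Division of a Tree by Counting Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouveret, Cechl\'arov\'a, Elkind, Igarashi and Peters proved that if indivisible
items form a tree and bundles must be connected, then a maximin share allocation
exists and can be computed in polynomial time. We derive both claims from a single
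pigeonhole argument about one pass from the leaves to the root. The pass hands out
the bundles, and it also tells each player whether to accept the bundle on offer.
The proof needs no induction on the instance, and the algorithm computes neither
maximin shares nor maximin partitions beforehand. For $n$ players and $m$ items it
takes $O(nm^2)$ arithmetic operations, and it applies unchanged to monotone
utilities given by comparison queries.
\end{abstract}

\section{Introduction}
Several farms are to share the fields along a branching irrigation canal, and each
farm needs a connected set of fields. A farmer might ask how well she could do by
splitting the land into connected parts, one per farm, and choosing last. This value
is her \emph{maximin share} (MMS), a notion due to \citet{budish}.
\citet{bouveret} showed that when the fields form a tree, all farmers can be given
their maximin shares at once, and that such an allocation can be found in polynomial
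time.

Their proof has two stages. The first analyzes a recursive last-diminisher
procedure, showing by induction that the partitions of the remaining players can be
repaired whenever a bundle is removed. The second computes the shares that this
procedure needs as input, by scaling the utilities to integers, bounding their
size, and running a binary search.

\smallskip
\noindent{\bf Our contribution\ }
We replace both stages with one observation. Move up the tree from the leaves,
piling up items, and cut off a pile as soon as some player accepts it. A player who
is never served has seen at most $n-1$ cuts, so one of the $n$ parts of her maximin
partition contains no cut. That part ends up inside a single pile, which she would
have accepted. This proves existence.

The same observation gives the algorithm. A player should accept a pile exactly
when the tree does not contain $n$ disjoint connected sets that she likes strictly
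better, and she can find this out by running the same pass on $n$ copies of
herself. So the shares need not be known, and there is no numerical search to
analyze.

\smallskip
\noindent{\bf Related work\ }
The shortest earlier existence argument that we know selects, among all parts of
all the players' maximin partitions, one that meets at most one part of each other
player, allocates it, and recurses. \citet{graphical} use this argument for
graphical cakes with monotone utilities, and it also yields rainbow independent
sets in chordal graphs \citep{aharoni}; \citet{bei} extend the approach to bounded
treewidth. It takes the maximin partitions as input, so the algorithmic half of the
theorem still requires a separate optimization step: either the binary search
above, or a max-min tree partitioning algorithm such as those of \citet{perl} and
\citet{frederickson}. Our proof dispenses with both the recursion and this step.

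Each of our ingredients has a precedent. For a single utility function and a given
threshold, the pass is the standard feasibility test for tree partitioning
\citep{kundu,megiddo}; see also \citet[Section~2]{frederickson}. For several
players it is essentially the last-diminisher rule of \citet{bouveret}, carried out
in a fixed order. \citet{bilo} use the fact that $n-1$ items miss some part of a
maximin partition to obtain MMS guarantees on paths, and a similar count underlies
the greedy algorithm for independent sets in chordal graphs \citep{gavril}.
Comparing a value with an unknown optimum through a feasibility test is the idea
behind parametric search \citep{megiddo}. Closest to our use of it is the work of
\citet{gap}: on an interval cake, they decide whether a player accepts a piece by
testing whether her (ordinal) share strictly exceeds its value. What we add is that
on trees one counting statement, Proposition~\ref{prop:sweep}, justifies both the
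allocation and the test, and hence proves the whole theorem. None of the cited
results is used in the proof.

\section{Our Model}
We work in the setting of \citet{bouveret}.

\begin{define}
An instance $I=(G,N,\calU)$ of \emph{connected fair division} consists of a graph
$G=(V,E)$ on $m$ \emph{items}, a set $N=\{1,\dots,n\}$ of \emph{players}, and a
utility function $u_i:V\to\mathbb{R}_{\ge0}$ for each $i\in N$. We write
$u_i(X)=\sum_{v\in X}u_i(v)$.
\end{define}

A \emph{bundle} is a non-empty connected set of items, and a \emph{valid
allocation} gives the players pairwise disjoint bundles $\pi(1),\dots,\pi(n)$. With
$\Pi_n$ denoting the set of partitions of $V$ into $n$ bundles, the maximin share
of player $i$ is
\[
\MMS_i=\max_{(P_1,\dots,P_n)\in\Pi_n}\ \min_{j}\,u_i(P_j),
\]
and a partition attaining the maximum is a \emph{maximin partition} for $i$. A
valid allocation is an \emph{MMS allocation} if $u_i(\pi(i))\ge\MMS_i$ for all
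$i\in N$. Like \citet{bouveret}, we assume that $m\ge n$, and that utilities are
rational when running time is discussed. They may be written in binary and need not
be normalized.

From now on $G$ is a tree, rooted at an arbitrary vertex. Every bundle $P$ has a
\emph{top}, its vertex closest to the root, and the path from any vertex of $P$ up
to the top lies in $P$.

\section{Maximin Share Guarantee}
Suppose that each player has a rule specifying which bundles she \emph{accepts}.
Our procedure, the \emph{sweep}, starts with each item lying on its own vertex and
works upwards. The pile at the current vertex goes to a waiting player who accepts
it; if there is no such player, it moves to the parent vertex.

\begin{algorithm}[ht]
\caption{The sweep}\label{alg:sweep}
Set $B_v\leftarrow\{v\}$ for each $v\in V$, and declare all $n$ players waiting\;
\ForEach{$v\in V$, visiting children before their parents}{
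  \uIf{some waiting player accepts $B_v$}{
    \emph{cut} at $v$: give $B_v$ to one such player, who is now \emph{served}
    and stops waiting\;
  }
  \ElseIf{$v$ has a parent $w$}{
    move all items of $B_v$ into $B_w$\;
  }
}
\end{algorithm}

Each pile $B_v$ is formed by attaching to $v$ the piles of some of its children, so
it is connected. Items are moved and never copied. Thus the served players receive
pairwise disjoint bundles that they accept.

\begin{prop}\label{prop:sweep}
Let $P_1,\dots,P_n$ be pairwise disjoint bundles. If player $i$ accepts every
bundle that contains one of them, then the sweep serves $i$, whatever the rules of
the other players.
\end{prop}
\begin{proof}
Suppose that $i$ is never served. Then there are at most $n-1$ cuts, so for some
$j$ there is no cut at any vertex of $P_j$. Let $t$ be the top of $P_j$. Every
other vertex of $P_j$ moves its pile to its parent, which lies in $P_j$ and is
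visited later. Hence $P_j\subseteq B_t$ when $t$ is visited. But then $i$ is
waiting and accepts $B_t$, so there is a cut at $t$, a contradiction.
\end{proof}

We would like player $i$ to accept the bundles worth at least $\MMS_i$. She can
recognize them without knowing this number.

\begin{lemma}\label{lem:test}
Given a player $i$ and a bundle $B$, run the sweep on the whole tree with $n$
copies of $i$, each accepting exactly the bundles $X$ with $u_i(X)>u_i(B)$. All
copies are served if and only if $u_i(B)<\MMS_i$.
\end{lemma}
\begin{proof}
If $u_i(B)<\MMS_i$, then Proposition~\ref{prop:sweep} applies to every copy, with
$P_1,\dots,P_n$ a maximin partition for $i$. Conversely, if all copies are served,
they hold $n$ disjoint bundles, each worth more than $u_i(B)$. As $G$ is connected,
we can add the leftover items one at a time to adjacent bundles. This gives a
partition in $\Pi_n$ whose parts are all worth more than $u_i(B)$, so
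$\MMS_i>u_i(B)$.
\end{proof}

\begin{theorem}[\citealp{bouveret}]\label{thm:main}
If $G$ is a tree, then an MMS allocation exists, and one can be found in polynomial
time.
\end{theorem}
\begin{proof}
Run the sweep with each player $i$ accepting exactly the bundles $B$ with
$u_i(B)\ge\MMS_i$. By Proposition~\ref{prop:sweep}, applied to her maximin
partition, every player is served. The result is therefore an MMS allocation.

This sweep asks at most $nm$ times whether a player accepts a pile. By
Lemma~\ref{lem:test}, each question is answered by one auxiliary sweep. That takes
$O(m)$ additions and comparisons, since the copies all follow the same rule and we
only need the value of each pile and the number of cuts. The total is $O(nm^2)$
operations. Every utility that occurs is a sum of at most $m$ input values, and so
has polynomial length.
\end{proof}

\begin{example}
Let the root $r$ have children $a$ and $b$, and let $a$ have children $c$ and $d$.
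There are two players, and we visit the vertices in the order of the table.
\begin{center}
\begin{tabular}{lccccc}
\toprule
 & $c$ & $d$ & $a$ & $b$ & $r$\\
\midrule
Player 1 & 3 & 2 & 0 & 4 & 1\\
Player 2 & 1 & 4 & 2 & 2 & 1\\
\bottomrule
\end{tabular}
\end{center}
Both players refuse $\{c\}$; for instance, the auxiliary sweep of player~1 finds
two better bundles, $\{a,c,d\}$ and $\{b\}$. Player~2 accepts $\{d\}$, because her
auxiliary sweep cuts off $\{a,c,d\}$ and nothing else. Player~1 then refuses
$\{a,c\}$ and $\{b\}$, and takes $\{r,a,b,c\}$. The players obtain utilities $8$
and $4$, while their shares are $5$ and $4$.
\end{example}

We end with four remarks, which are not needed for the theorem.

\smallskip
\noindent{\bf Completeness\ }
Any items left at the root can be added to adjacent bundles, as in the proof of
Lemma~\ref{lem:test}. This yields an MMS allocation of all the items.

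\smallskip
\noindent{\bf The shares themselves\ }
Apply the algorithm to $n$ copies of player $i$ and complete the allocation. We
obtain a partition in $\Pi_n$ whose parts are all worth at least $\MMS_i$. It is a
maximin partition, and its least valuable part is worth exactly $\MMS_i$. So the
computation of shares, a prerequisite in the original proof, becomes a consequence.

\smallskip
\noindent{\bf Monotone utilities\ }
Apart from the time needed to evaluate a pile, we used only that $X\subseteq Y$
implies $u_i(X)\le u_i(Y)$. For arbitrary monotone utilities, the same algorithm
therefore finds an MMS allocation using at most $nm^2$ queries of the form ``is
$u_i(X)>u_i(B)$?''.

\smallskip
\noindent{\bf Forests\ }
On a forest, root every component, and define the share by maximizing over families
of $n$ disjoint bundles that need not cover $V$. This value is at least $\MMS_i$
whenever $\Pi_n\ne\emptyset$. All three proofs then go through, with the step that
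adds the leftover items in Lemma~\ref{lem:test} omitted.

\section{Conclusions and Future Work}
The existence of MMS allocations on trees and their efficient computation rest on
the same fact: $n-1$ cuts cannot meet $n$ disjoint bundles. We have aimed for a
short proof rather than the best running time. For additive utilities, $O(nm)$
operations suffice if one first obtains the shares from the considerably more
involved linear-time algorithm of \citet{frederickson} and then sweeps once. It
would be interesting to know whether an argument as short as ours can reach this
bound, and how many comparison queries are necessary for monotone utilities.

\end{document}
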